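\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\title{Sharp Minimax Rates of Distribution Estimation\\in Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk of estimating a distribution under the loss $W_r^r$, up to a factor depending only on $r$, on every Polish metric space, under any single moment constraint, and at every sample size. The empirical distribution is always optimal up to such a factor. Packing numbers determine the risk within a factor $\log n$, and this factor cannot be improved. In $\R^D$ we find the exact rate for every dimension, every order $r\ge1$ and every moment $\ell>r$. In particular, in the critical dimension $D=2r>2$, the logarithm in the classical bound $n^{-1/2}\log n$ is unnecessary: the worst-case rate is $n^{-1/2}$. This holds on any compact $2r$-regular space with a suitable Poincar\'e inequality.
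\end{abstract}

The Wasserstein distance $W_r$ compares two probability distributions by the cost of transporting one onto the other. It needs only a metric on the sample space, so it is a natural loss for estimating a distribution that may have no density. Two basic questions are how fast the empirical distribution converges in this loss, and whether another estimator can do better.

\citet{SP} studied both questions on general metric spaces under moment conditions. They proved an upper bound that sums covering numbers over many scales, and lower bounds that use one scale at a time. These agree in many examples but not in general. They already disagree for the squared $W_2$ loss on $[0,1]^4$, where they give $n^{-1/2}\log n$ and $n^{-1/2}$.

The {\bf main contribution} of this paper is to close these gaps. We characterize the minimax risk on every space by a random matching problem, and deduce that the empirical distribution is always rate-optimal. We then evaluate the risk in all Euclidean cases. The hardest step is a new upper bound:
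\[
\E\,W_r^r(P,P_n)\le C_D\,n^{-1/2}\qquad\text{for every $P$ on $[0,1]^D$, when } D=2r\ge3 .
\]

\textbf{Organization:} Section~\ref{sec:notation} sets up the problem and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:main} states the general results, Section~\ref{sec:examples} applies them, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:lemmas} contains preliminary lemmas. Upper bounds are proved in Appendices~\ref{app:upper} and~\ref{app:critical}, lower bounds in Appendix~\ref{app:lower}, and the Euclidean rates in Appendix~\ref{app:euclid}.

\section{Notation and Problem Setting}\label{sec:notation}

Throughout, $(\Omega,\rho)$ is a complete separable metric space, $x_0\in\Omega$ is a base point, $|x|:=\rho(x,x_0)$, and $r\in[1,\infty)$. We write $B(x,s)$ for an open ball. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the sample size or the unknown distribution.

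\subsection{Wasserstein Distance}

For Borel probability measures $P,Q$ on $\Omega$, $W_r^r(P,Q)$ is the infimum of $\E\,\rho(X,Y)^r$ over all couplings of $X\sim P$ and $Y\sim Q$. We use three standard facts \citep{Villani}. First, $W_r$ satisfies the triangle inequality. Second, $W_r^r$ is convex. Third, if $\Omega$ is compact, there are continuous functions $a,b$ with
\begin{equation}\label{eq:dual}
a(x)-b(y)\le\rho(x,y)^r\quad\text{for all }x,y,\qquad W_r^r(P,Q)=\int a\,dP-\int b\,dQ .
\end{equation}

\subsection{Metric Space Definitions}

The packing number $M(A,\varepsilon)$ is the largest size of a subset of $A$ whose points are at mutual distance at least $\varepsilon$.

\begin{definition}[Random Matching Cost]
Let $\bx,\by$ be finite lists of points, with repetitions allowed. In a partial matching of $\bx$ with $\by$, a matched pair $(x,y)$ costs $\rho(x,y)^r$, and an unmatched entry $z$ of either list costs $|z|^r$. Let $T(\bx,\by)$ be the least total cost. Give the entries of $\bx$ independent uniform signs $\sigma_i$, let $\bx^+,\bx^-$ be the two resulting sublists, and set
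\[
G(\bx):=\E\,T(\bx^+,\bx^-).
\]
Finally, $G(A,m)$ is the supremum of $G(\bx)$ over lists of at most $m$ points of $A$.
\end{definition}

\begin{definition}[Regular Space, Poincar\'e Inequality]
Let $\Omega$ be compact with diameter $1$, and let $\lambda$ be a Borel probability measure on it. We call $\lambda$ \emph{$D$-regular} if $\lambda(B(x,s))\asymp s^D$ uniformly over $x\in\Omega$ and $0<s\le1$. It satisfies a \emph{$p$-Poincar\'e inequality} if there are $C,\kappa\ge1$ such that, for every ball $B=B(x,s)$ and every Lipschitz function $g$,
\[
\int_B|g-g_B|^p\,d\lambda\le Cs^p\int_{\kappa B}(\Lip g)^p\,d\lambda .
\]
Here $g_B$ is the $\lambda$-average of $g$ on $B$, $\kappa B:=B(x,\kappa s)$, and $\Lip g(x):=\limsup_{y\to x}|g(y)-g(x)|/\rho(x,y)$.
\end{definition}

\subsection{Formal Problem Statement}

Let $\psi:\Omega\to[0,\infty]$ be Borel with $\psi(x_0)=0$, and let $\cP_\psi:=\{P:\int\psi\,dP\le1\}$. The choice $\psi(x)=|x|^\ell$ gives the moment classes of \citet{SP}, after rescaling the metric. Exponential moments and support constraints are also of this form. Given $n$ IID samples from $P$, with empirical distribution $P_n$, we study
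\[
\cM_n:=\inf_{\widehat P}\sup_{P\in\cP_\psi}\E\,W_r^r(P,\widehat P)
\qquad\text{and}\qquad
\cE_n:=\sup_{P\in\cP_\psi}\E\,W_r^r(P,P_n).
\]
The estimator $\widehat P$ may be randomized and need not lie in $\cP_\psi$.

\section{Related Work}\label{sec:related}

Upper bounds on $\cE_n$ by multiscale partitions go back to \citet{Dudley}. They were developed by \citet{DSS}, \citet{BLG}, \citet{FG}, \citet{WB}, \citet{SP} and \citet{Lei}. For distributions on $[0,1]^D$, they give $n^{-1/2}$ if $D<2r$, $n^{-r/D}$ if $D>2r$, and $n^{-1/2}\log n$ if $D=2r$. The last bound also appears in the explicit estimates of \citet{Fournier}, and is still the one quoted by \citet{KW}.

The critical dimension is understood when $(D,r)=(2,1)$. \citet{AKT} proved that the uniform distribution on the square has $\E W_1(P,P_n)\asymp\sqrt{\log n/n}$. The upper bound holds uniformly over all $P$ on the square \citep{Talagrand,BL}. \citet{PMK} recently proved the matching minimax lower bound. By analogy with this case, \citet{SP} suggested that $\sqrt{\log n/n}$ might be the true rate whenever $D=2r$. We show that it is not when $r>1$.

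For $r>1$, one can improve on partition bounds by comparing $W_r$ with a negative Sobolev norm \citep{AST,Peyre}. This approach relies on a lower bound on the density, and \citet{NWB} showed that such a bound changes the minimax rates. We borrow the use of inf-convolutions from this line of work, but allow arbitrary $P$.

The bounds of \citet{FG} exclude one critical value of the moment; the authors note that it leads to logarithmic terms. \citet{DM} give refined results under weak and strong moment conditions, and \citet{Tran} treats the critical moment for sliced Wasserstein functionals. We find the minimax rate at the critical moment in every dimension.

Several of our tools are standard. These include symmetrization, the decomposition into shells \citep{DSS,FG}, and partial matchings with a reservoir \citep{BB}. Our minimax lower bound adapts the ``no free lunch'' argument of learning theory, in which the labels of unseen points are randomized. To our knowledge, neither the optimality of $P_n$ on all spaces nor the removal of the logarithm at $D=2r>2$ was previously known.

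\section{Main Results}\label{sec:main}

\subsection{Matching Upper and Lower Bounds}

The risk is governed by a matching term and a tail term:
\[
\cG_n:=\frac1n\sup\Big\{G(\bx):\sum_i\max\{1,\psi(x_i)\}\le n\Big\},
\qquad
\tau_n:=\sup_{x\in\Omega}\frac{|x|^r}{\max\{n,\psi(x)\}} .
\]

\begin{theorem}[Minimax Risk on Any Metric Space]\label{thm:general}
For every $(\Omega,\rho)$, $\psi$, $r\ge1$ and $n\ge1$,
\[
4^{-r-1}(\cG_n+\tau_n)\le\cM_n\le\cE_n\le5\cdot2^r(\cG_n+\tau_n).
\]
In particular, $\cE_n\le20\cdot8^r\,\cM_n$.
\end{theorem}

Take $\psi=0$ on $A\cup\{x_0\}$ and $\psi=\infty$ elsewhere, for a Borel set $A$. Then $\tau_n\le\cG_n=G(A,n)/n$, because a single point $x$ has $G(x)=|x|^r$. Hence
\begin{equation}\label{eq:support}
\cM_n\asymp\sup_{P:\,P(A\cup\{x_0\})=1}\E\,W_r^r(P,P_n)\asymp\frac{G(A,n)}n .
\end{equation}

The next theorem reduces moment classes to bounded sets without loss, and then estimates $G$ by packing numbers. Define the shells $B_0:=\{|x|\le1\}$ and $B_k:=\{2^{k-1}<|x|\le2^k\}$ for $k\ge1$.

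\begin{theorem}[Shells and Packing Numbers]\label{thm:shell}
\textup{(a)} If $\psi(x)=|x|^\ell$ with $0<\ell<\infty$, then, with constants depending only on $r$ and $\ell$,
\[
\cM_n\asymp\tau_n+\frac1n\max\Big\{\sum_{k\ge0}G(B_k,m_k):\ m_k\in\Z_{\ge0},\ \sum_{k\ge0}2^{k\ell}m_k\le n\Big\}.
\]
\textup{(b)} Let $A\subseteq\Omega$ have $\Delta:=\sup_{x\in A}|x|\in(0,\infty)$, and let $m\ge1$. Put $\varepsilon_j:=2^{-j}\Delta$ and
\[
b_j:=\varepsilon_j^r\sqrt{m\min\{m,M(A,\varepsilon_j)\}} .
\]
Then, with constants depending only on $r$,
\[
\max_{j\ge0}b_j\lesssim G(A,m)\lesssim\sum_{j\ge0}b_j\lesssim\log(2m)\max_{j\ge0}b_j .
\]
\end{theorem}

Part (b) is the classical multiscale estimate, written for $G$. Together, the two parts show that $\tau_n$ and the packing numbers of the shells determine $\cM_n$ within a factor $\log(2n)$. Example~\ref{ex:cantor} shows that this factor is best possible.

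\subsection{Upper Bound in the Critical Dimension}

On a $2r$-regular space, about $\log m$ of the terms $b_j$ have the same order. Whether they accumulate depends on the geometry.

\begin{theorem}[No Logarithm in the Critical Dimension]\label{thm:critical}
Let $r>1$. Suppose that $\Omega$ is compact with diameter $1$ and carries a $2r$-regular measure $\lambda$ satisfying a $p$-Poincar\'e inequality for some $1\le p<r$. Then there is a constant $C$ such that, for every Borel probability measure $P$ on $\Omega$ and every $n$,
\[
\E\,W_r^r(P,P_n)\le Cn^{-1/2}.
\]
\end{theorem}

No relation between $P$ and $\lambda$ is assumed. The rate is optimal by \eqref{eq:support} and Theorem~\ref{thm:shell}(b). After rescaling, the theorem applies with $p=1$ to the cube $[0,1]^D$ and to compact connected Riemannian manifolds of dimension $D=2r\ge3$. The proof has two steps.

\textit{Step 1:} We modify a Kantorovich potential so that its slope is at most $Ch^{r-1}$, for a Lipschitz function $h$ that can be read as a local transport distance. This modification gains a negative term $-\int h^r\,dP$. We expand the potential in a multiscale series and stop at scale $h$. The Poincar\'e inequality damps the coarser scales geometrically.

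\textit{Step 2:} Where the local density of $P$ does not drop between two scales, the negative term absorbs most of the sampling noise. Where it drops, the integral of the square root of the density decreases. That integral is monotone across scales and lies in $[0,1]$, so all the drops together cost only a constant.

\section{Examples \& Applications}\label{sec:examples}

\begin{example}[Euclidean Space]
Let $\Omega=\R^D$, $x_0=0$ and $\psi(x)=|x|^\ell$. We read $\ell=\infty$ as the constraint that $P$ is supported in the unit ball. Define
\[
\alpha:=\min\Big\{\frac12,\frac rD\Big\},\qquad
\ell_*:=\frac r{1-\alpha},\qquad
\gamma(t):=\begin{cases}\sqrt{\log(et)/t}&\text{if }(D,r)=(2,1),\\ t^{-\alpha}&\text{otherwise.}\end{cases}
\]

\begin{theorem}[All Euclidean Rates]\label{thm:euclid}
For all $D\ge1$, $1\le r<\ell\le\infty$ and $n\ge2$, with constants depending only on $D,r,\ell$,
\[
\cM_n\asymp\cE_n\asymp
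\begin{cases}
\gamma(n)&\text{if }\ell>\ell_*,\\
\gamma(n/\log n)&\text{if }\ell=\ell_*,\\
n^{-(\ell-r)/\ell}&\text{if }\ell<\ell_*.
\end{cases}
\]
\end{theorem}

Outside the critical cases $D=2r$ and $\ell=\ell_*$, these rates were known. For $W_2^2$ in $\R^4$, the rate is $n^{-1/2}$ when $\ell>4$ and $\sqrt{\log n/n}$ when $\ell=4$. For $W_1$ in $\R^2$ with $\ell=2$, it is $n^{-1/2}\log n$. For $D>2r$ and $\ell=Dr/(D-r)$, it is $(\log n/n)^{r/D}$; this logarithm is missing from the summary in \citet{SP}.
\end{example}

\begin{example}[Packing Numbers Do Not Determine the Rate]\label{ex:cantor}
Let $D=2r\ge3$ be an integer and let $\Omega=\{1,\dots,2^D\}^{\mathbb N}$. Set $\rho(x,y)=2^{-k}$, where $k$ is the length of the common prefix of $x$ and $y$. Then $M(\Omega,\varepsilon)\asymp\varepsilon^{-D}$ for $\varepsilon\le1$, as for the cube. We claim that the minimax risk over all distributions on $\Omega$ is of order $n^{-1/2}\log n$. \citet{Kloeckner} found a similar effect for the empirical measure on a Cantor set.

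The upper bound follows from Theorem~\ref{thm:shell}(b). For the lower bound, take the largest $J$ with $m:=2^{JD}\le n$, and let $\bx$ have one point in each cylinder of depth $J$. Note that
\[
\rho(x,y)^r\ge\sum_{j\ge1}2^{-jr}\one\{x,y\text{ lie in different cylinders of depth }j\}.
\]
Regard unmatched points as paired with $x_0$. For each cylinder $S$ not containing $x_0$, at least $|\sum_{x_i\in S}\sigma_i|$ pairs have exactly one end in $S$. At each depth a pair is counted at most twice. By Khintchine's inequality,
\[
G(\bx)\gtrsim\sum_{j=1}^J2^{-jr}(2^{jD}-1)\sqrt{m2^{-jD}}\asymp J\sqrt m ,
\]
and \eqref{eq:support} proves the claim. On the cube the risk is of order $n^{-1/2}$. So no formula in terms of the orders of covering or packing numbers can give the minimax rate in general. The example also shows that the Poincar\'e assumption cannot be dropped from Theorem~\ref{thm:critical}.
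\end{example}

\begin{example}[Unbounded Grid]
Let $\Omega=\Z^D$, $x_0=0$ and $\psi(x)=|x|^\ell$, with $D>2r$ and $\ell_*<\ell<D$. Theorem~\ref{thm:shell}(b) gives
\[
G(B_k,m)\asymp\min\{2^{kr}m^{1-r/D},\sqrt{m2^{kD}}\}.
\]
At $m=n2^{-k\ell}$, the first expression decreases geometrically in $k$ and the second increases geometrically. They cross at $2^k\asymp n^{1/(D+\ell)}$, and this single shell gives a matching lower bound. The term $\tau_n$ is of smaller order, so $\cM_n\asymp n^{-\ell/(D+\ell)}$. This corrects, in this range, the faster rate stated for the grid by \citet{SP}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Under a moment constraint, no estimator improves on the empirical distribution by more than a factor depending on $r$, whatever the metric space. The risk is equivalent to a worst-case random matching cost plus a tail term. We evaluated it exactly in $\R^D$ and within an unavoidable logarithm from packing numbers in general.

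On other spaces, evaluating the matching cost exactly remains a geometric problem. In particular, we do not know whether the condition $p<r$ in Theorem~\ref{thm:critical} can be relaxed to allow some $p>r$.

\appendix

\section{Preliminary Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:basic}
\textup{(a)} $T$ and $G$ are subadditive under concatenation of lists, and are unchanged by adding copies of $x_0$.

\textup{(b)} If $\bx,\by$ both have length $m$, with empirical distributions $P,Q$, then
\[
T(\bx,\by)\le mW_r^r(P,Q)\le2^{r-1}T(\bx,\by).
\]

\textup{(c)} Finitely many items with weights in $(0,n]$ and total weight $w$ can be split into at most $1+2w/n$ groups, each of weight at most $n$.
\end{lemma}

\begin{proof}
(a) A union of partial matchings is a partial matching. Matching a point to a copy of $x_0$ costs the same as leaving both unmatched.

(b) By Birkhoff's theorem, $mW_r^r(P,Q)$ is the least cost of a perfect matching. This gives the first inequality. For the second, pair up the unmatched entries of an optimal partial matching and use $\rho(x,y)^r\le2^{r-1}(|x|^r+|y|^r)$.

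(c) Start from singletons and merge groups for as long as possible. At the end, at most one group has weight at most $n/2$.
\end{proof}

\section{Proofs of Upper Bounds (Theorems~\ref{thm:general} and~\ref{thm:shell})}\label{app:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Let $X,X'$ be independent samples of size $n$ from $P\in\cP_\psi$. By convexity and Lemma~\ref{lem:basic}(b),
\[
n\,\E W_r^r(P,P_n)\le2^{r-1}\E\,T(X,X').
\]
Exchanging $X_i$ and $X_i'$ whenever $\sigma_i=-1$ does not change the joint law. So by subadditivity,
\[
\E\,T(X,X')\le\E\,T(X^+,X^-)+\E\,T(X'^-,X'^+)=2\,\E\,G(X).
\]
The entries with $\psi(X_i)>n$ contribute at most
\[
n\,\E\big[|X_1|^r\one\{\psi(X_1)>n\}\big]\le n\tau_n\,\E\psi(X_1)\le n\tau_n
\]
to $\E\,G(X)$. Give each other entry the weight $\max\{1,\psi(X_i)\}\le n$. The expected total weight is at most $2n$. Lemma~\ref{lem:basic}(c) splits these entries into at most $5$ groups on average, and each group has $G\le n\cG_n$. Hence $\cE_n\le2^r(\tau_n+5\cG_n)$.
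\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:shell}]
(a) Let $V$ be the maximum in the statement. Take a list with $\sum_i\max\{1,|x_i|^\ell\}\le n$, and give each entry in $B_k$ the weight $2^{k\ell}$. The total weight is at most $2^\ell n$. Fewer than $2^\ell$ entries have weight above $n$, and each of them has $|x_i|^r\le n\tau_n$. The rest split into at most $1+2^{\ell+1}$ groups of weight at most $n$. By subadditivity over shells, each group has $G\le V$. Thus $\cG_n\lesssim\tau_n+V/n$, and Theorem~\ref{thm:general} applies.

(b) Fix a list of at most $m$ points of $A$. Let $N_j$ be a maximal $\varepsilon_j$-separated subset of its locations, and choose $J$ so that $N_J$ contains every location. Give each point of $N_{j+1}$ a parent in $N_j$ within distance $\varepsilon_j$. Grouping entries by their ancestor in $N_j$ gives nested partitions, whose cells at level $j$ have diameter at most $4\varepsilon_j$.

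Match as many opposite signs as possible within each cell of level $J$, at no cost. Do the same with the remaining entries at levels $J-1,\dots,0$. After level $j$, the number of unmatched entries is $U_j=\sum_S|\sum_{x_i\in S}\sigma_i|$, summed over the cells of that level. By Cauchy--Schwarz, $\E U_j\le\sqrt{m|N_j|}\le\varepsilon_j^{-r}b_j$. The total cost is at most $\Delta^rU_0+\sum_{j<J}(4\varepsilon_j)^rU_{j+1}$, so $G(A,m)\lesssim\sum_jb_j$.

Finally, $b_j\le2^{-jr}\sqrt m\,b_0$, so the terms with $j>\log_2m$ sum to $O(b_0)$.
\end{proof}

\section{Proof of Upper Bound in the Critical Dimension (Theorem~\ref{thm:critical})}\label{app:critical}

Write $D:=2r$ and $\beta:=r-p>0$. In this appendix, constants depend only on $r$, $p$, and the constants in the regularity and Poincar\'e assumptions.

The first lemma provides the potential and the negative term.

\begin{lemma}\label{lem:potential}
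For any probability measures $P,Q$ on $\Omega$ and any $\eta\in(0,1]$, there are a function $u:\Omega\to\R$ and a $1$-Lipschitz function $h:\Omega\to[\eta,1]$ such that
\begin{align}
|u(x)-u(z)|&\le C\rho(x,z)\big(h(x)+\rho(x,z)\big)^{r-1}\quad\text{for all }x,z,\label{eq:slope}\\
W_r^r(P,Q)&\le\eta^r+\int u\,d(P-Q)-\int h^r\,dP.\label{eq:penalty}
\end{align}
\end{lemma}

\begin{proof}
Take $a,b$ from \eqref{eq:dual} and define
\[
u(x):=\min_y\{b(y)+2^r\rho(x,y)^r\},\qquad w:=u-a .
\]
Let $y_x$ be a minimizer and let $t(x):=\rho(x,y_x)\le1$. Since $u\le b$,
\[
W_r^r(P,Q)\le\int u\,d(P-Q)-\int w\,dP .
\]
Since $a(x)\le b(y_x)+t(x)^r$, we have $w\ge(2^r-1)t^r\ge t^r$.

Fix $x,z$ and put $d:=\rho(x,z)$. Using $y_z$ as a competitor at $x$ gives
\begin{equation}\label{eq:incr}
u(x)-u(z)\le2^r\big((t(z)+d)^r-t(z)^r\big).
\end{equation}
Also,
\[
a(z)\le b(y_x)+(t(x)+d)^r\le u(x)-2^{r-1}\big(t(x)^r-d^r\big).
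\]
Combining the two inequalities and using $t(z)^r\le w(z)$,
\[
2^{r-1}\big(t(x)^r-d^r\big)\le w(z)+u(x)-u(z)\le C\big(w(z)^{1/r}+d\big)^r .
\]
Therefore $t(x)\le Ch_0(x)$, where $h_0(x):=\inf_z\{w(z)^{1/r}+\rho(x,z)\}$. The function $h_0$ is $1$-Lipschitz and satisfies $h_0^r\le w$.

Put $h:=\max\{\eta,\min\{h_0,1\}\}$. Then $h^r\le w+\eta^r$, which gives \eqref{eq:penalty}. Also $t\le Ch$. The right side of \eqref{eq:incr} is at most $2^rr\,d\,(t(z)+d)^{r-1}$. Applying this in both orders, with $h(z)\le h(x)+d$, gives \eqref{eq:slope}.
\end{proof}

The second lemma is the only place where we use the Poincar\'e inequality. Its proof is a version of Maz'ya's truncation argument, with a truncation height that varies in space.

\begin{lemma}\label{lem:osc}
Let $u,h$ be as in Lemma~\ref{lem:potential}. Let $B$ be a ball of radius $s$ on which $h\le Ls$, and let $v$ be a $\lambda$-median of $u$ on $B$. Then
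\[
\int_B|u-v|\,d\lambda\le C_L\,s^p\int_{\kappa B}h^\beta\,d\lambda .
\]
\end{lemma}

\begin{proof}
For $t\ge v$, let $g_t:=\min\{1,(u-t)_+/h^r\}$. This function is Lipschitz, and it is locally constant outside the closed set $\{t\le u\le t+h^r\}$. On that set, $\Lip u\le Ch^{r-1}$ and $\Lip h\le1$ give $\Lip g_t\le C/h$.

Since $g_t$ vanishes on at least half of $B$, we have $\int_Bg_t^p\,d\lambda\le C\int_B|g_t-(g_t)_B|^p\,d\lambda$. The Poincar\'e inequality then gives
\[
\lambda\big(B\cap\{u\ge t+h^r\}\big)\le\int_Bg_t^p\,d\lambda\le Cs^p\int_{\kappa B}h^{-p}\,\one\{t\le u\le t+h^r\}\,d\lambda .
\]
Integrating over $t\ge v$ yields
\[
\int_B(u-v-h^r)_+\,d\lambda\le Cs^p\int_{\kappa B}h^{r-p}\,d\lambda .
\]
The same holds with $(u,v)$ replaced by $(-u,-v)$. Finally, $h^r\le(Ls)^ph^\beta$ on $B$.
\end{proof}

We next recall the adjacent dyadic systems of \citet[Theorem~4.1]{HK}. On a regular space, after a shift of the index, their theorem gives the following. There are $\delta\in(0,1)$, an integer $q\ge1$, and finitely many sequences $(\cS_j^\nu)_{j\in\Z}$ of Borel partitions of $\Omega$ such that, with $s_j:=\delta^j$:
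\begin{enumerate}
\item[(i)] $\cS_{j+1}^\nu$ refines $\cS_j^\nu$, and $\cS_j^\nu=\{\Omega\}$ for $j\le0$;
\item[(ii)] each cell of $\cS_j^\nu$ contains a ball of radius $s_{j+q}$ and has diameter less than $s_{j-q}$;
\item[(iii)] each ball of radius $s_{j+q}$ is contained in a cell of $\cS_j^\nu$ for some $\nu$.
\end{enumerate}
In particular, cells of level $j$ have $\lambda$-measure of order $\min\{1,s_j\}^D$.

Define the local density $F_j(x):=P(B(x,s_j))/\lambda(B(x,s_j))$. The third lemma bounds the total size of its drops.

\begin{lemma}\label{lem:drops}
There is $c_0>0$ such that, for every $P$ and every integer $m\ge0$,
\[
\sum_{i\in\Z}\int\sqrt{F_i}\;\one\{F_{i+m}<c_0F_i\}\,d\lambda\le C(m+1).
\]
\end{lemma}

\begin{proof}
On each cell $S\in\cS_j^\nu$, let $f_j^\nu:=P(S)/\lambda(S)$. Put $H_j^\nu:=\int\sqrt{f_j^\nu}\,d\lambda\in[0,1]$. Fix $\nu$ and omit it. For $i\le j$, $f_i$ is the average of $f_j$ on each cell of level $i$, so
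\[
H_i-H_j=\int_{\{f_i>0\}}\frac{(\sqrt{f_i}-\sqrt{f_j})^2}{2\sqrt{f_i}}\,d\lambda
\ge\frac18\int\sqrt{f_i}\;\one\{f_j<f_i/4\}\,d\lambda .
\]
By (ii), (iii) and regularity, there is $C_1$ with
\[
F_i\le C_1\max_\nu f_{i-q}^\nu\qquad\text{and}\qquad\max_\nu f_{i+m+q}^\nu\le C_1F_{i+m}.
\]
Take $c_0:=1/(4C_1^2)$. At a point where $F_{i+m}<c_0F_i$, some $\nu$ satisfies both $F_i\le C_1f_{i-q}^\nu$ and $f_{i+m+q}^\nu<f_{i-q}^\nu/4$. Hence the $i$th term is at most $C\sum_\nu(H_{i-q}^\nu-H_{i+m+q}^\nu)$. For each $\nu$, the sum over $i$ telescopes and is at most $m+2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Apply Lemma~\ref{lem:potential} with $Q=P_n$ and $\eta:=n^{-1/(2r)}$, and put $\xi:=P-P_n$. The functions $u,h$ depend on the sample. We first derive a bound that does not involve them, and then take expectations. Fix one of the systems of partitions, call it $(\cS_j)_{j\ge0}$, and regard its cells as a tree.

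\medskip\noindent\textit{Stopping at scale $h$.}
Call $S\in\cS_j$ \emph{small} if $s_{j-q}\le\theta\inf_Sh$, and \emph{large} otherwise. By \eqref{eq:slope}, we can fix the constant $\theta\in(0,1]$ so that the oscillation of $u$ on any small cell $S$ is at most $\frac14\inf_Sh^r$.

The root is large, children of small cells are small, and all sufficiently deep cells are small because $h\ge\eta$. So the small children of large cells form a finite partition $\mathcal W$ of $\Omega$. Let $u_S$ denote the $\lambda$-average of $u$ on $S$. For $S\in\mathcal W$, the bound $P(S)+P_n(S)\le2P(S)+|\xi(S)|$ gives
\[
\int_S(u-u_S)\,d\xi\le\frac12\int_Sh^r\,dP+|\xi(S)|\inf_Sh^r .
\]
Write $R'\prec R$ if $R'$ is a child of $R$. Since $\xi(\Omega)=0$, telescoping gives
\[
\sum_{S\in\mathcal W}u_S\,\xi(S)=\sum_{R\text{ large}}\ \sum_{R'\prec R}(u_{R'}-u_R)\,\xi(R').
\]
With \eqref{eq:penalty}, we obtain
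\begin{equation}\label{eq:tree}
W_r^r(P,P_n)\le\eta^r+\sum_{R\text{ large}}\ \sum_{R'\prec R}\Big(|u_{R'}-u_R|+\inf_{R'}h^r\Big)|\xi(R')|-\frac12\int h^r\,dP .
\end{equation}

\medskip\noindent\textit{Damping the coarse scales.}
For each $R\in\cS_i$, fix a ball $B_R\supseteq R$ of radius $s_{i-q}$, centered in $R$ and not depending on the sample. If $R$ is large, then $h\le Ls_i$ on $\kappa B_R$, where $L:=\delta^{-q}(\theta^{-1}+1+\kappa)\ge2$. Both $R$ and its children have measure of order $s_i^D$. So Lemma~\ref{lem:osc}, together with $h^r\le(Ls_i)^ph^\beta$ on $R'$, gives
\[
|u_{R'}-u_R|+\inf_{R'}h^r\le Cs_i^{p-D}\int_{\kappa B_R}h^\beta\,d\lambda
=Cs_i^{-r}\int_{\kappa B_R}(h/s_i)^\beta\,d\lambda .
\]
Define
\[
Z_i(x):=s_i^{-r}\sum_{R\in\cS_i:\ x\in\kappa B_R}\ \sum_{R'\prec R}|\xi(R')| .
\]
Let $j(x)$ be the least integer $j$ with $s_j\le h(x)/L$. Then $s_{j(x)}\asymp h(x)$. Also $0\le j(x)\le J$, where $J$ is the least integer with $s_J\le\eta/L$.

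If $x\in\kappa B_R$ for a large cell $R\in\cS_i$, then $i\le j(x)$ and $(h(x)/s_i)^\beta\le C\vartheta^{j(x)-i}$, where $\vartheta:=\delta^\beta<1$. So the double sum in \eqref{eq:tree} is at most
\[
C\int\sum_{i=0}^{j(x)}\vartheta^{j(x)-i}Z_i(x)\,d\lambda(x).
\]

\medskip\noindent\textit{Using the negative term.}
If $\rho(x,y)<h(x)/2$, then $h(x)\ge\frac23h(y)$ and $x\in B(y,h(y))$. Hence, by regularity and Fubini's theorem,
\begin{align*}
\int s_{j(x)}^rF_{j(x)}(x)\,d\lambda(x)
&\le C\int h(x)^{-r}P\big(B(x,h(x)/2)\big)\,d\lambda(x)\\
&\le C\int h(y)^{-r}\lambda\big(B(y,h(y))\big)\,dP(y)\le C\int h^r\,dP .
\end{align*}
Insert these two estimates in \eqref{eq:tree}. Since $\sum_{i\le j}\vartheta^{j-i}\le1/(1-\vartheta)$, the negative term can be shared among the values of $i$. Take positive parts, and bound the term $j=j(x)$ by the sum over all $j\le J$. For some constant $c>0$, this gives
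\begin{equation}\label{eq:key}
W_r^r(P,P_n)\le\eta^r+C\sum_{0\le i\le j\le J}\vartheta^{j-i}\int\big(Z_i-c\,s_j^rF_j\big)_+\,d\lambda .
\end{equation}
The right side no longer involves $u$ or $h$.

\medskip\noindent\textit{Taking expectations.}
The cells $R'$ appearing in $Z_i(x)$ are disjoint and lie in $B(x,s_{i-q'})$, for a constant integer $q'\ge0$. By regularity their number is bounded. Since $\E\,\xi(R')^2\le P(R')/n$ and $D=2r$,
\[
\E Z_i(x)^2\le Cs_i^{-2r}\,\frac{P(B(x,s_{i-q'}))}n\le\frac{C\,F_{i-q'}(x)}n .
\]
If $F_{i-q'}(x)=0$, then $Z_i(x)=0$ almost surely. Otherwise, when $F_j(x)\ge c_0F_{i-q'}(x)$ we use $(z-y)_+\le z^2/(4y)$ for $y>0$, and in the remaining case we use $(z-y)_+\le z$. Thus
\[
\E\big(Z_i-c\,s_j^rF_j\big)_+\le\frac C{ns_j^r}+C\sqrt{\frac{F_{i-q'}}n}\;\one\{F_j<c_0F_{i-q'}\}.
\]
Substitute this in \eqref{eq:key}, and apply Lemma~\ref{lem:drops} for each value of $m=j-i$:
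\[
\E W_r^r(P,P_n)\le\eta^r+\frac Cn\sum_{j=0}^Js_j^{-r}+\frac C{\sqrt n}\sum_{m\ge0}\vartheta^m(m+q'+1).
\]
Since $s_J^r\asymp\eta^r=n^{-1/2}$, each of the three terms is $O(n^{-1/2})$.
\end{proof}

\section{Proofs of Minimax Lower Bounds (Theorems~\ref{thm:general} and~\ref{thm:shell})}\label{app:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Let $\widehat P$ be an estimator with worst-case risk $\mathcal R<\infty$ over $\cP_\psi$.

\medskip\noindent\textit{The matching term.}
Take a list $\bx$ with $\sum_i\max\{1,\psi(x_i)\}\le n$, and pad it with copies of $x_0$ to length $2n$. For $\sigma\in\{\pm1\}^{2n}$, let $x_i^\sigma:=x_i$ if $\sigma_i=1$ and $x_i^\sigma:=x_0$ otherwise. Then
\[
P_\sigma:=\frac1{2n}\sum_{i=1}^{2n}\delta_{x_i^\sigma}\in\cP_\psi .
\]
Draw $\sigma$ uniformly. Independently, draw IID uniform indices $I_1,\dots,I_n$ in $\{1,\dots,2n\}$. Give the estimator the sample $(x_{I_1}^\sigma,\dots,x_{I_n}^\sigma)$, which is IID from $P_\sigma$ given $\sigma$.

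Let $U$ be a uniformly chosen set of $n$ indices that were not drawn. By symmetry, $U$ is uniform over all $n$-element subsets, and it is independent of $\sigma$. Let $\sigma^U$ be $\sigma$ with the signs in $U$ reversed. Replacing $\sigma$ by $\sigma^U$ changes neither the sample nor the joint law of $(\sigma,I,U)$. Therefore
\[
\E W_r^r(\widehat P,P_{\sigma^U})=\E W_r^r(\widehat P,P_\sigma)\le\mathcal R,
\qquad\text{so}\qquad
\E W_r^r(P_\sigma,P_{\sigma^U})\le2^r\mathcal R .
\]
The pair $(\sigma^U,U^c)$ has the same law as $(\sigma,U)$, and reversing $\sigma^U$ on $U^c$ gives $-\sigma$. So $\E W_r^r(P_{\sigma^U},P_{-\sigma})\le2^r\mathcal R$ as well. By Lemma~\ref{lem:basic}(a,b) and the triangle inequality,
\[
\frac{G(\bx)}{2n}\le\E W_r^r(P_\sigma,P_{-\sigma})\le4^r\mathcal R .
\]
Thus $\cG_n\le2\cdot4^r\mathcal R$.

\medskip\noindent\textit{The tail term.}
Fix $x$ with $\psi(x)<\infty$, and let $t:=1/(2\max\{n,\psi(x)\})$. Both $Q_0:=\delta_{x_0}$ and $Q_1:=(1-t)\delta_{x_0}+t\delta_x$ belong to $\cP_\psi$. Under $Q_1$, every observation equals $x_0$ with probability at least $1/2$. Let $\widehat Q$ be the output of the estimator on that sample. Then $\E W_r^r(\widehat Q,Q_0)\le\mathcal R$ and $\E W_r^r(\widehat Q,Q_1)\le2\mathcal R$, so
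\[
t|x|^r=W_r^r(Q_0,Q_1)\le2^{r-1}\cdot3\mathcal R .
\]
Thus $\tau_n\le3\cdot2^r\mathcal R$. Adding the two bounds gives $\cG_n+\tau_n\le4^{r+1}\mathcal R$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:shell}]
(a) Let $\sum_k2^{k\ell}m_k\le n$, and let $\bx_k$ be a list of at most $m_k$ points of $B_k$. Keep only the even $k$ or only the odd $k$, whichever gives the larger sum of $G(\bx_k)$. The concatenation $\bx$ of the lists kept is admissible in the definition of $\cG_n$.

If $x\in B_k$ and $y\in B_{k'}$ with $k'\ge k+2$, then $|x|\le|y|/2$, so $|x|^r+|y|^r\le2^{r+1}\rho(x,y)^r$. Unmatching all pairs that join different shells therefore multiplies the cost by at most $2^{r+1}$. Hence $\sum_kG(\bx_k)\le2^{r+2}G(\bx)\le2^{r+2}n\cG_n$, and Theorem~\ref{thm:general} applies.

(b) Fix $j$ and let $N:=\min\{m,M(A,\varepsilon_j)\}$. There are $N'\in[N/2,N]$ points of $A$ that are $\varepsilon_j$-separated and satisfy $|x|\ge\varepsilon_j/2$. Indeed, if $N\ge2$, at most one point of a packing has to be discarded. If $N=1$, take any point with $|x|\ge\Delta/2$.

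Repeat each of these points $\lfloor m/N'\rfloor$ times. An entry that is not matched within its own location accounts for a cost of at least $(\varepsilon_j/2)^r$. The number of such entries at a location is at least the absolute value of the sum of the signs there. By Khintchine's inequality,
\[
G(A,m)\gtrsim\varepsilon_j^rN'\sqrt{\lfloor m/N'\rfloor}\gtrsim b_j .\qedhere
\]
\end{proof}

\section{Proof of the Euclidean Rates (Theorem~\ref{thm:euclid})}\label{app:euclid}

We first show that, uniformly in $k\ge0$ and $m\ge1$,
\begin{equation}\label{eq:shellrate}
G(B_k,m)\asymp2^{kr}m\,\gamma(m).
\end{equation}
We have $M(B_k,2^{k-j})\asymp2^{jD}$, and there are three cases.
\begin{itemize}
\item If $D\ne2r$, both $\max_jb_j$ and $\sum_jb_j$ in Theorem~\ref{thm:shell}(b) are of order $2^{kr}m^{1-\alpha}$.
\item If $D=2r>2$, the term $b_0$ gives the lower bound. The upper bound follows from \eqref{eq:support} and Theorem~\ref{thm:critical}, applied to the cube $[-2^k,2^k]^D$ after rescaling.
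\item If $(D,r)=(2,1)$, the shell $B_k$ lies in a square of side $2^{k+1}$ and contains a square of side of order $2^k$. On the unit square, $\E W_1(P,P_m)\lesssim\gamma(m)$ for all $P$ \citep{Talagrand,BL}, and $\E W_1(P,P_m)\gtrsim\gamma(m)$ for uniform $P$ \citep{AKT}. Now use \eqref{eq:support}.
\end{itemize}
The case $\ell=\infty$ of the theorem follows from \eqref{eq:shellrate} with $k=0$.

Let $\ell<\infty$. Then $\tau_n=n^{r/\ell-1}$, which is at most $n^{-\alpha}$ when $\ell\ge\ell_*$. In Theorem~\ref{thm:shell}(a), only the shells with $k\le K:=\lfloor\ell^{-1}\log_2n\rfloor$ can be used. Put $v_k:=2^{k\ell}m_k$, so that $\sum_kv_k\le n$. By \eqref{eq:shellrate},
\[
\sum_kG(B_k,m_k)\asymp\sum_{k\le K}2^{k(1-\alpha)(\ell_*-\ell)}\,v_k^{1-\alpha}\,\omega_k ,
\]
where $\omega_k=\sqrt{\log(e+m_k)}$ if $(D,r)=(2,1)$, and $\omega_k=1$ otherwise.

\textit{Case $\ell>\ell_*$.} The coefficients decrease geometrically, so the sum is $O(n\gamma(n))$. The choice $m_0=n$ attains this order.

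\textit{Case $\ell<\ell_*$.} The coefficients increase geometrically and $\omega_k\lesssim\sqrt{K-k+1}$. So the sum is
\[
O\big(2^{K(1-\alpha)(\ell_*-\ell)}n^{1-\alpha}\big)=O(n^{r/\ell}),
\]
and $\tau_n$ determines the rate.

\textit{Case $\ell=\ell_*$.} H\"older's inequality gives $\sum_kv_k^{1-\alpha}\le(K+1)^\alpha n^{1-\alpha}$, so the sum is $O(n\gamma(n/\log n))$. For the lower bound, take $m_k=\lfloor n2^{-k\ell}/(K+1)\rfloor$ for $k\le K/2$, and $m_k=0$ otherwise. For large $n$, each of these roughly $K/2$ shells has $v_k\asymp n/K$ and $\log m_k\asymp\log n$, so the same order is attained. For bounded $n$, the lower bound follows from $\tau_n>0$. \qed

\end{document}
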